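\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
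\newcommand{\stor}{\mathcal{T}\!\mathit{or}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lot}{\otimes^{\mathbf{L}}}
\newcommand{\rmk}{\medskip\noindent{\bf Remark: }}

\begin{document}

\title[Regularity of products of ideals]{On the regularity of products of ideals whose schemes meet in positive dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sidman proved that $\reg(IJ)\le\reg(I)+\reg(J)$ when the schemes defined by $I$ and $J$ in $\PP^n$ meet in a finite set. We allow the intersection to have any dimension. In characteristic zero, if away from finitely many points the intersection is smooth and both schemes are local complete intersections along it, then $\reg(IJ)\le\max\{m_1+m_2,\ (n-1)m_1+2m_2-n\}$, where $m_1\ge m_2$ are the regularities of the factors. This bound is attained for all $n\ge3$ and all $m_1\ge m_2$. For arbitrary ideals whose schemes meet in dimension one, we show that the largest possible regularity of the product has order $m_1^{n-1}$.
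\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is an algebraically closed field and $S=k[x_0,\ldots,x_n]$ with $n\ge2$. We fix nonzero proper homogeneous ideals $I$ and $J$, not necessarily saturated, which define schemes $X$ and $Y$ in $\PP^n$. We put $m_1=\reg(I)$ and $m_2=\reg(J)$, and order the ideals so that $m_1\ge m_2$.

Sidman \cite[Theorem 1.8]{sidman} showed that $\reg(IJ)\le m_1+m_2$ if $X\cap Y$ is finite. The inequality can fail as soon as $X\cap Y$ is a reduced line \cite{conca-herzog}, so one has to ask what takes its place for larger intersections. Our main result gives the exact answer when the intersection is smooth outside a finite set. As in Sidman's theorem, nothing is assumed at the points of that set.

\begin{mainthm}[\ref{thm: main} and \ref{thm: sharp}]
Suppose that at all but finitely many points of $X\cap Y$, the scheme $X\cap Y$ is smooth and $X$ and $Y$ are local complete intersections. If $\dim (X\cap Y)\ge2$, suppose also that $k$ has characteristic zero. Then
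\[
\reg(IJ)\le\max\{m_1+m_2,\ (n-1)m_1+2m_2-n\}.
\]
For every $n\ge3$ and all $m_1\ge m_2\ge1$ there are such ideals for which equality holds.
\end{mainthm}

\noindent If in addition $I$ and $J$ are generated by regular sequences, then Sidman's inequality itself holds, whatever the dimension of $X\cap Y$ (Corollary \ref{cor: ci}).

One would like to remove the local hypotheses. No linear bound survives this, even if $Y$ is a line contained in $X$. For one-dimensional intersections we find the correct order of growth, in any characteristic.

\begin{mainthm}[\ref{thm: curves} and \ref{thm: lower}]
If $\dim(X\cap Y)\le1$, then
\[
\reg(IJ)\le m_1+m_2-1+\binom{n+m_1+m_2-2}{n-1}.
\]
For fixed $n\ge3$ the order $m_1^{n-1}$ of this bound is optimal. When $m_2=1$ and $m_1$ is large, the bound is attained up to a factor of $9$.
\end{mainthm}

Sidman's theorem generalized the bounds of Chandler \cite{chandler} and of Geramita, Gimigliano and Pitteloud \cite{ggp} for powers of ideals of points. Conca and Herzog \cite{conca-herzog} proved a version for modules. Caviglia \cite{caviglia} and Eisenbud, Huneke and Ulrich \cite{ehu} showed that it is enough for the higher Tor sheaves to have finite support, and Chardin \cite{chardin} extended this to several modules and more general rings. Bounds for Tor modules without such a condition are studied in \cite{bls}. For complete intersections, Chardin, Minh and Trung \cite{cmt} proved Sidman's inequality in the monomial case and gave counterexamples in general. Powers of a single ideal are treated for curves in \cite{chardin}, and for smooth varieties by Ein, H\`a and Lazarsfeld \cite{ehl}, who obtain bounds of Macaulay type. The last paper is the closest to ours in method. Its bounds do not cover a product of two different ideals, but we take from it both a vanishing theorem for symmetric powers of a normal bundle and the idea of reducing a saturation problem to that theorem.

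In \S1 we reduce bounds for $\reg(IJ)$ to vanishing statements for the sheaves $\stor_q(\cO_X,\cO_Y)$. In \S2 we resolve these sheaves away from a finite set and prove the linear bound. In \S3 we study one-dimensional intersections, which supply all of the extremal examples.

\section{On regularity and Tor sheaves}

In this section we collect the homological facts that we need. All sheaves are coherent, $\cO=\cO_{\PP^n}$, and $\rH^p(\cF)$ means $\rH^p(\PP^n,\cF)$. We write $\cI$ and $\cJ$ for the ideal sheaves of $X$ and $Y$, and $\mm$ for the homogeneous maximal ideal of $S$.

\begin{defin}
The regularity $\reg(M)$ of a finitely generated graded $S$-module $M$ is the largest value of $i+j$ for which $\rH^i_\mm(M)_j\ne0$. Equivalently, it is the least $m$ such that, for every $t$, the $t$-th module in a minimal free resolution of $M$ is generated in degrees at most $m+t$.
\end{defin}

Recall that $\rH^{p+1}_\mm(M)_j=\rH^p(\widetilde M(j))$ for $p\ge1$. We set
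\[
Z=X\cap Y,\qquad \cT_q=\stor_q(\cO_X,\cO_Y),\qquad \mu_1=m_1-1,\qquad \mu_2=m_2-1.
\]
The $\cT_q$ are $\cO_Z$-modules. By the rigidity of Tor \cite{auslander}, we have $\supp\cT_{q+1}\subseteq\supp\cT_q$.

The following diagram chase goes back to \cite[Lemma 1.6]{glp}. It is also the basis of \cite{sidman} and \cite{caviglia}.

\begin{lem}\label{lem: chase}
Let $\rH^*$ denote either cohomology of sheaves on $\PP^n$, or a fixed graded piece of local cohomology of graded modules. Let $\cdots\to E_1\to E_0\to0$ be a complex with homology $H_r$. If $\rH^{p+t}(E_t)=0$ for $t\ge0$ and $\rH^{p+r+1}(H_r)=0$ for $r\ge1$, then $\rH^p(H_0)=0$.
\end{lem}

\begin{proof}
Let $B_t\subseteq Z_t\subseteq E_t$ be the boundaries and cycles. For $t\ge1$, the sequences $0\to B_t\to Z_t\to H_t\to0$ and $0\to Z_t\to E_t\to B_{t-1}\to0$ show that $\rH^{p+t+1}(B_t)=0$ implies $\rH^{p+t}(B_{t-1})=0$. These groups vanish for large $t$, so $\rH^{p+1}(B_0)=0$. Now use $0\to B_0\to E_0\to H_0\to0$.
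\end{proof}

\begin{lem}\label{lem: modules}
Let $M$ and $M'$ be finitely generated graded modules. Let $i\ge0$ and $i+j>\reg(M)+\reg(M')$. If $\rH^{i+r}(\stor_r(\widetilde M,\widetilde M')(j))=0$ for all $r\ge1$, then $\rH^i_\mm(M\otimes M')_j=0$.
\end{lem}

\begin{proof}
If $F_\bullet$ is a minimal free resolution of $M$, then $\rH^{i+t}_\mm(F_t\otimes M')_j=0$ for all $t\ge0$. Apply Lemma \ref{lem: chase} to $F_\bullet\otimes M'$.
\end{proof}

\begin{prop}\label{prop: criterion}
Let $\rho\ge m_1+m_2$. Suppose that $\rH^p(\cT_q(j))=0$ whenever
\[
q\ge2,\qquad p\ge q-1,\qquad j+p-q+1\ge\rho.
\]
Then $\reg(IJ)\le\rho$.
\end{prop}

\begin{proof}
We have $\stor_r(\cI,\cO_Y)=\cT_{r+1}$ for $r\ge1$. So Lemma \ref{lem: modules}, with $M=I$ and $M'=S/J$, gives $\reg(I/IJ)\le\rho-1$. The sequence $0\to IJ\to I\to I/IJ\to0$ finishes the proof.
\end{proof}

If $\cT_2$ has finite support, the hypothesis holds with $\rho=m_1+m_2$. This is Sidman's theorem in the stronger form of \cite{caviglia}.

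Many of our complexes will be defined only away from a finite set. This does no harm to cohomology in degree two or more.

\begin{lem}\label{lem: finite}
Let $U\subseteq\PP^n$ be the complement of a finite set, and let $p\ge2$.
\begin{itemize}
\item[(a)] If $\cF|_U\cong\cF'|_U$, then $\rH^p(\cF)\cong\rH^p(\cF')$.
\item[(b)] Let $\cF$ and $\cE_t$ be sheaves on $\PP^n$, and let $\cdots\to\cE_1|_U\to\cE_0|_U\to\cF|_U\to0$ be exact on $U$. If $\rH^{p+t}(\cE_t)=0$ for all $t\ge0$, then $\rH^p(\cF)=0$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), extend the graph of the isomorphism to a coherent subsheaf of $\cF\oplus\cF'$. Its two projections have kernels and cokernels of finite support, so they induce isomorphisms on $\rH^p$.

For (b), break the sequence into short exact sequences on $U$. Each of these extends to a short exact sequence on $\PP^n$, because the left term extends to a subsheaf of $\cE_t$. Now use the long exact sequences, passing from one extension of a sheaf to another by (a).
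\end{proof}

\section{Clean intersections}

We now bound the cohomology of $\cT_q$. Away from a finite set, we will resolve $\cT_q$ by sheaves built from exterior powers of $\cI$ and $\cJ$ and from the normal bundle of $Z$. The normal bundle is controlled by a vanishing theorem, and the exterior powers by the regularities $m_1$ and $m_2$.

\begin{defin}
We say that $X$ and $Y$ meet cleanly at a closed point $x\in Z$ if the scheme $Z$ is smooth at $x$, and $X$ and $Y$ are local complete intersections at $x$.
\end{defin}

This is weaker than the customary meaning of the term, since $X$ and $Y$ may be singular or nonreduced at $x$. For $q\ge1$ we consider the following hypothesis.
\begin{itemize}
\item[$(*_q)$] $X$ and $Y$ meet cleanly at all but finitely many points of $\supp\cT_q$, and either $k$ has characteristic zero or $\dim\supp\cT_q\le1$.
\end{itemize}
By rigidity, $(*_q)$ implies $(*_{q+1})$.

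Suppose that $X$ and $Y$ meet cleanly at $x$. Regular sequences generating $\cI_x$ and $\cJ_x$ together give a map $F\to\cO_x$ from a free module. Its Koszul complex $K(F)$ represents the stalk of $\cK:=\cO_X\lot\cO_Y$. The image of $F$ is the ideal of $Z$. So we can write $F=F'\oplus F''$, where a basis of $F'$ maps to a regular sequence generating this ideal and $F''$ maps to zero. Then
\begin{equation}\label{eq: local}
K(F)=K(F')\otimes\Lambda F'',\qquad (\cT_q)_x\cong\Lambda^qF''\otimes\cO_{Z,x}.
\end{equation}

From here through Proposition \ref{prop: vanishing} we fix $q\ge1$ and assume $(*_q)$. Let $U$ be the complement in $\PP^n$ of the finitely many points of $\supp\cT_q$ that are isolated in it or at which the intersection is not clean. Let $W$ be an irreducible component of $\supp\cT_q$ of dimension $z\ge1$, with its reduced structure, and put $c=n-z$. By \eqref{eq: local}, $W$ coincides with $Z$ near each point of $W\cap U$. In particular $W\cap U$ is smooth, and distinct components do not meet in $U$.

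Let $N$ be the normal bundle of $W\cap U$ in $U$. Let $\pi:\widetilde W\to W$ be a resolution of singularities, which is the normalization if $z=1$. Put
\[
\cG_0=(\pi_*\omega_{\widetilde W})(n+1),
\]
so that $\cG_0|_U=\det N$. For $i\ge1$, let $\cG_i$ be any coherent $\cO_W$-module that extends $(\sym^iN^*)^*\otimes\det N$. Finally, define
\[
\cA=(\cI\oplus\cJ)\otimes\cO_W,\qquad \cC_i=\Lambda^{c+q+i}\cA\otimes\cG_i .
\]

\begin{prop}\label{prop: resolution}
There is a map $\phi:\bigoplus_W\cC_0\to\cT_q$, defined on all of $\PP^n$, whose restriction to $U$ is part of an exact sequence
\[
\cdots\to\bigoplus_W\cC_1|_U\to\bigoplus_W\cC_0|_U\to\cT_q|_U\to0 .
\]
Consequently, if $p\ge1$ and $\rH^{p+i}(\cC_i(j))=0$ for all $W$ and all $i\ge0$, then $\rH^p(\cT_q(j))=0$.
\end{prop}

\begin{proof}
Fix $W$, and let $\cD=\mathcal{E}\mathit{xt}^c(\cO_W,\cO)=\omega_W(n+1)$. The trace gives a map $\cG_0\to\cD$ which is an isomorphism on $U$. Since the lower Ext sheaves vanish, there are morphisms
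\[
\cD[-c]\longrightarrow\mathbf{R}\mathcal{H}\mathit{om}(\cO_W,\cO)\longrightarrow\cO
\]
in the derived category. Tensoring with $\cK$ and taking homology, we get a map $\cH_{c+q}(\cK\lot\cD)\to\cT_q$.

The usual product on Tor makes $\cH_*(\cK\lot\cO_W)$ a strictly skew-commutative algebra, and makes $\cH_*(\cK\lot\cD)$ a module over it. Because $W\subseteq X\cap Y$, the degree one part of this algebra is $\stor_1(\cO_X,\cO_W)\oplus\stor_1(\cO_Y,\cO_W)=\cA$, and the degree zero part of the module is $\cD$. We define $\phi$ on $\cC_0$ as the composite
\[
\Lambda^{c+q}\cA\otimes\cG_0\to\Lambda^{c+q}\cA\otimes\cD\to\cH_{c+q}(\cK\lot\cD)\to\cT_q .
\]

We compute $\phi$ at a point $x\in W\cap U$, using \eqref{eq: local} and omitting $x$ from the notation. The complex $K(F)\otimes\cD$ has zero differential, so the second arrow is the identity of $\Lambda^{c+q}F\otimes\cD$. The third arrow is obtained by tensoring the identity of $\Lambda F''$ with the maps
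\[
H_{c+t}(K(F')\otimes\cD)\longrightarrow H_t(K(F')).
\]
Since $K(F')$ resolves $\cO_W$, the target vanishes for $t\ne0$. Also $\cD[-c]$ is represented by the dual of $K(F')$, so for $t=0$ this map is the isomorphism $\Hom(\cO_W,\cO_W)\to\Hom(\cO,\cO_W)$. Thus $\phi$ is surjective at $x$, with kernel
\begin{equation}\label{eq: kernel}
\bigoplus_{a<c}\Lambda^aF'\otimes\Lambda^{c+q-a}F''\otimes\det N .
\end{equation}

On $W\cap U$, addition gives a surjection $\cA\to N^*$, and $\sym N^*$ acts by contraction on its graded dual $\Gamma=\bigoplus_i(\sym^iN^*)^*$. So we have a Koszul complex $\Lambda\cA\otimes\Gamma$. After tensoring with $\det N$, one of its strands has terms $\cC_i|_U$, and this defines the remaining maps. At $x$ the Koszul complex is $(\Lambda F'\otimes\Gamma)\otimes\Lambda F''$. The first factor is isomorphic to the graded dual of the Koszul complex on the variables of the polynomial ring $\sym N^*$. Its only homology is therefore the term $\Lambda^cF'\otimes(\sym^0N^*)^*$. Hence $\cC_\bullet|_U$ is exact in positive degrees, and the image of $\cC_1$ in $\cC_0$ at $x$ is \eqref{eq: kernel}. This proves the first assertion.

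For the second, Lemma \ref{lem: finite}(b) gives $\rH^{p+1}((\ker\phi)(j))=0$. So $\rH^p((\operatorname{im}\phi)(j))=0$. As the cokernel of $\phi$ has finite support, $\rH^p(\cT_q(j))=0$.
\end{proof}

It matters that $\phi$ extends across the finite set, because we need the case $p=1$, which Lemma \ref{lem: finite} does not cover. We turn next to the cohomology of the sheaves $\cG_i$.

\begin{lem}\label{lem: normal}
Let $p\ge1$ if $i=0$, and let $p\ge2$ if $i\ge1$. Then $\rH^p(\cG_i(j))=0$ whenever $j+p\ge-c$.
\end{lem}

\begin{proof}
We may assume $p\le z$, so that $j\ge-n$. For $i=0$ we need $\rH^p((\pi_*\omega_{\widetilde W})(l))=0$ for $l\ge1$. This follows from Serre duality if $z=1$. In characteristic zero it follows from the Grauert--Riemenschneider and Kawamata--Viehweg theorems \cite[\S4.3]{pag}.

Let $i\ge1$. Then $z\ge2$, so $k$ has characteristic zero. We use \cite[Proposition E]{ehl}, which is a consequence of Nakano vanishing: \emph{if $V\subseteq\PP^r$ is a smooth complex projective variety with normal bundle $N_V$, then $\rH^p(V,\sym^iN_V\otimes\det N_V\otimes\cO_V(l))=0$ for $p>0$, $i\ge0$ and $l\ge-r$.} By the Lefschetz principle this holds over $k$.

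A general hyperplane $H\cong\PP^{n-1}$ lies in $U$ and meets $W$ transversally in a smooth variety $V$. The normal bundle of $V$ in $H$ is $N|_V$. So $\rH^{p-1}(\cG_i|_H(l+1))=0$ for $l\ge-n$. The sequence
\[
0\to\cG_i(l)\to\cG_i(l+1)\to\cG_i|_H(l+1)\to0
\]
shows that $\rH^p(\cG_i(l))$ injects into $\rH^p(\cG_i(l+1))$ for all $l\ge-n$. Now apply Serre vanishing.
\end{proof}

Tensoring a sheaf on $W$ with $\cI$ or $\cJ$ creates higher Tor sheaves supported on all of $W$. The next lemma shows that the total resulting loss is at most $(z-p)\mu_1$, however many factors are used.

\begin{lem}\label{lem: tensor}
Let $i$ and $p$ be as in Lemma \ref{lem: normal}, and let $a,b\ge0$. Then $\rH^p(\cI^{\otimes a}\otimes\cJ^{\otimes b}\otimes\cG_i(j))=0$ whenever
\[
j+p\ \ge\ \theta(a,b,p):=am_1+bm_2-c+(z-p)\mu_1 .
\]
\end{lem}

\begin{proof}
We use descending induction on $p$, the case $p>z$ being trivial. For fixed $p$ we use induction on $a+b$. The case $a=b=0$ follows from Lemma \ref{lem: normal}.

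Suppose that $a\ge1$, and put $\cF=\cI^{\otimes(a-1)}\otimes\cJ^{\otimes b}\otimes\cG_i$. Let $\cL_\bullet$ be the sheafified minimal free resolution of $I$. We apply Lemma \ref{lem: chase} to $\cL_\bullet\otimes\cF(j)$. Its $t$-th term is a sum of sheaves $\cF(j-d)$ with $d\le m_1+t$, and
\[
(j-d)+(p+t)\ge\theta(a-1,b,p)\ge\theta(a-1,b,p+t).
\]
So $\rH^{p+t}(\cL_t\otimes\cF(j))=0$ by induction.

It remains to show that $\rH^{p+r+1}(\stor_r(\cI,\cF)(j))=0$ for $r\ge1$. This is trivial if $z=1$, so we may assume that $k$ has characteristic zero. The sheaf $\cF$ is an $\cO_X$-module, and $X$ is a local complete intersection along $W\cap U$. Hence the natural map
\[
\Lambda^{r+1}\cI\otimes\cF\longrightarrow\stor_{r+1}(\cO_X,\cF)=\stor_r(\cI,\cF)
\]
is an isomorphism on $U$. Its source is a direct summand of $\cI^{\otimes(a+r)}\otimes\cJ^{\otimes b}\otimes\cG_i$. Moreover
\[
\theta(a+r,b,p+r+1)=\theta(a,b,p)+r-\mu_1\le j+p+r+1 .
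\]
The vanishing now follows from the induction on $p$ and Lemma \ref{lem: finite}(a).

If $a=0$ and $b\ge1$, use $J$ in place of $I$. The same inequalities suffice, because $m_2\le m_1$ gives $\theta(a,b+r,p+r+1)\le\theta(a+r,b,p+r+1)$.
\end{proof}

We will keep track of an integer $e$ such that
\begin{equation}\label{eq: e}
\codim_xX+\dim_xZ-1\le e
\end{equation}
at the points $x$ under consideration. Since $Z\subseteq X$, one may always take $e=n-1$.

\begin{prop}\label{prop: vanishing}
Assume $(*_q)$, and suppose that \eqref{eq: e} holds at all but finitely many points of $\supp\cT_q$. Then $\rH^p(\cT_q(j))=0$ whenever $p\ge1$ and
\[
j+p-q\ \ge\ e\mu_1+(n+q-p-e)\mu_2 .
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop: resolution} it suffices to prove that $\rH^{p+i}(\cC_i(j))=0$ for each $W$ and each $i\ge0$. We have
\[
\cC_i=\bigoplus_{a+b=c+q+i}\Lambda^a\cI\otimes\Lambda^b\cJ\otimes\cG_i .
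\]
If $a$ exceeds the codimension of $X$ along $W\cap U$, the summand has finite support. So we may assume that $a+z-1\le e$.

The summand is a quotient of $\cI^{\otimes a}\otimes\cJ^{\otimes b}\otimes\cG_i$. In characteristic zero the quotient map splits, and if $z=1$ it is surjective on $\rH^1$. By Lemma \ref{lem: tensor} it is therefore enough to check that $j+p+i\ge\theta(a,b,p+i)$. Since $a+b=c+q+i$, this inequality can be rewritten as
\[
j+p-q\ge a'\mu_1+b\mu_2,\qquad\text{where } a'=a+z-p-i .
\]
Here $a'\le e$ and $a'+b=n+q-p$. As $\mu_1\ge\mu_2$, the right side is at most $e\mu_1+(n+q-p-e)\mu_2$.
\end{proof}

We can now prove the main result. The bound stated in the introduction is the case $e=n-1$.

\begin{thm}\label{thm: main}
Suppose that $X$ and $Y$ meet cleanly, and that \eqref{eq: e} holds, at all but finitely many points of $\supp\cT_2$. Suppose also that $k$ has characteristic zero or that $\dim\supp\cT_2\le1$. Then
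\[
\reg(IJ)\le\max\{m_1+m_2,\ em_1+(n+1-e)m_2-n\}.
\]
\end{thm}

\begin{proof}
Let $\rho$ be the right side. Let $q\ge2$, $p\ge q-1$ and $j+p-q+1\ge\rho$. Then
\[
j+p-q\ \ge\ e\mu_1+(n+1-e)\mu_2\ \ge\ e\mu_1+(n+q-p-e)\mu_2 .
\]
Since $\supp\cT_q\subseteq\supp\cT_2$, Proposition \ref{prop: vanishing} gives $\rH^p(\cT_q(j))=0$. Now apply Proposition \ref{prop: criterion}.
\end{proof}

Conca and Herzog asked whether regularity is subadditive on products of complete intersections \cite[Question 3.6]{conca-herzog}. In the counterexamples of \cite{cmt} the two schemes meet along a nonreduced curve. For clean intersections of two schemes the answer is positive.

\begin{cor}\label{cor: ci}
If $I$ and $J$ are generated by regular sequences and $(*_2)$ holds, then $\reg(IJ)\le\reg(I)+\reg(J)$.
\end{cor}

\begin{proof}
Let $d_1,d_2,\ldots$ be the degrees of the members of the two sequences. Then $\sum(d_l-1)=\mu_1+\mu_2$, and $\cA=\bigoplus\cO_W(-d_l)$. So $\cC_i$ is a sum of sheaves $\cG_i(-d)$ with $d\le c+q+i+\mu_1+\mu_2$. If $q\ge2$, $p\ge1$ and $j+p-q+1\ge m_1+m_2$, then $(j-d)+(p+i)\ge1-c$. Lemma \ref{lem: normal} and Proposition \ref{prop: resolution} give $\rH^p(\cT_q(j))=0$, and Proposition \ref{prop: criterion} applies.
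\end{proof}

The same vanishing controls the sum and the intersection of the two ideals.

\begin{cor}
Assume $(*_1)$, and let $\rho=\max\{m_1+m_2,\ (n-1)(m_1-1)+m_2\}$. Then $\reg(I+J)\le\rho-1$ and $\reg(I\cap J)\le\rho$.
\end{cor}

\begin{proof}
Let $i\ge0$ and $i+j\ge\rho-1$. Proposition \ref{prop: vanishing} with $e=n-1$ gives $\rH^{i+r}(\cT_r(j))=0$ for $r\ge1$. So $\rH^i_\mm(S/(I+J))_j=0$ by Lemma \ref{lem: modules}, which proves the first bound. The second follows from $0\to I\cap J\to I\oplus J\to I+J\to0$.
\end{proof}

\section{Curves and lines}

In this section $\cT_2$ has support of dimension at most one, and $k$ has any characteristic. We first show that Theorem \ref{thm: main} is sharp, and then drop the hypothesis of clean intersection. Put
\[
m=m_1+m_2,\qquad P=\bigoplus_j\rH^0(\cI\cJ(j)),\qquad E=\bigoplus_j\rH^1(\cT_2(j)).
\]
Thus $P$ is the saturation of $IJ$. The module $E$ accounts for any failure of Sidman's inequality; compare \cite[\S3]{chardin}.

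\begin{lem}\label{lem: obstruction}
Suppose that $\dim\supp\cT_2\le1$. There is a map of graded modules $P\to E$ which kills $IJ$ and is surjective in degrees $\ge m-1$. If $E_j=0$ for all $j\ge m$, then $\reg(IJ)\le m$. Otherwise $\reg(IJ)=s+1$, where $s$ is the largest integer with $E_s\ne0$.
\end{lem}

\begin{proof}
Take the connecting map of
\[
0\to\cT_2\to\cI\otimes\cJ\to\cI\cJ\to0 .
\]
It kills $IJ$, since $fg$ lifts to $f\otimes g$. For $r\ge1$ the sheaves $\stor_r(\cI,\cJ)=\cT_{r+2}$ have support of dimension at most one. So Lemma \ref{lem: chase}, applied to the resolution of $\cI$ tensored with $\cJ(j)$, gives $\rH^1(\cI\otimes\cJ(j))=0$ for $j\ge m-1$. This proves surjectivity.

The upper bounds follow from Proposition \ref{prop: criterion}, in which only $p=1$, $q=2$ can contribute. If $s\ge m$, then $\rH^1_\mm(IJ)_s=(P/IJ)_s$ maps onto $E_s\ne0$, so $\reg(IJ)\ge s+1$.
\end{proof}

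For the examples we write $S=k[u,v,y_1,\ldots,y_{n-1}]$, and let $L$ be the line $y_1=\cdots=y_{n-1}=0$.

\begin{thm}\label{thm: sharp}
Let $2\le e\le n-1$ and $m_1\ge m_2\ge1$. There are Cohen--Macaulay ideals $I$ and $J$, of codimensions $e$ and $n+1-e$ and regularities $m_1$ and $m_2$, such that $X\cap Y=L$, the intersection is clean at every point, and
\[
\reg(IJ)=\max\{m_1+m_2,\ em_1+(n+1-e)m_2-n\}.
\]
\end{thm}

\begin{proof}
Let $d\ge1$ and $2\le h\le n-1$. Let $B$ be the $d\times(d-1)$ matrix with $v$ on the diagonal, $-u$ just below the diagonal, and zeros elsewhere. Up to a common sign, its signed maximal minors are $u^{d-1},u^{d-2}v,\ldots,v^{d-1}$. Consider the $d\times(d+h-1)$ matrix
\[
\Theta=(\,B+\Psi\mid\Phi\,),
\]
where the entries of $\Psi$ and $\Phi$ are general linear forms in the $y_l$. Let $I$ and $J$ be the ideals of maximal minors of two such matrices, chosen independently, with $(d,h)=(m_1,e)$ and $(d,h)=(m_2,n+1-e)$.

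At a point outside $L$, the value of $\Theta$ is a surjective affine function of $(\Psi,\Phi)$. The matrices of rank less than $d$ have codimension $h$. So a dimension count shows that a general $\Theta$ drops rank in codimension at least $h$ outside $L$. Since the two values of $h$ add up to $n+1$, the same count shows that $X$ and $Y$ do not meet outside $L$. Now $L$ has codimension $n-1\ge h$, so each ideal of minors has the expected codimension $h$. By the Eagon--Northcott resolution it is Cohen--Macaulay, generated in degree $d$, and of regularity $d$.

Near any point of $L$, the matrix $B+\Psi$ has rank $d-1$. The maximal minors of $\Theta$ are therefore generated there by the $h$ minors $f_1,\ldots,f_h$ that use all columns of $B+\Psi$. Modulo $(y_1,\ldots,y_{n-1})^2$ we have
\[
f_l\equiv\pm\sum_{i=1}^d u^{d-i}v^{i-1}\Phi_{il}.
\]
Hence $X$ and $Y$ contain $L$ and are local complete intersections along it. The formula also shows that the natural map
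\[
\cA=\cO_L(-m_1)^{e}\oplus\cO_L(-m_2)^{n+1-e}\longrightarrow N_L^*=\cO_L(-1)^{n-1}
\]
is a general map between these bundles. The bundle of such maps is globally generated, and failure of surjectivity is a condition of codimension three. So the map is surjective at every point of $L$. By Nakayama's lemma $X\cap Y=L$ as schemes, and Theorem \ref{thm: main} gives the upper bound.

Put $\rho=em_1+(n+1-e)m_2-n$. By \eqref{eq: local} the support of $\cT_2$ is $L$. Apply Proposition \ref{prop: resolution} with $q=2$ and $U=\PP^n$. Since $\cA$ has rank $n+1$, we have $\cC_1=0$, and so
\[
\cT_2\cong\det\cA\otimes\det N_L=\cO_L(-\rho-1).
\]
Thus $E_{\rho-1}\ne0$. If $\rho>m$, then Lemma \ref{lem: obstruction} gives $\reg(IJ)\ge\rho$. In all cases $\reg(IJ)\ge m$, because $IJ$ is generated in degree $m$.
\end{proof}

\rmk Smoothness of $X$ and $Y$ does not restore Sidman's inequality. Let $k$ have characteristic zero, and take $n\ge5$ and $e=\lceil(n+1)/2\rceil$. Both values of $h$ then satisfy $h\le n-2$ and $2(h+1)>n$. By the first inequality, a general map $\cO_L(-d)^h\to N_L^*$ is injective on fibers, which gives smoothness along $L$. By the second, the rank of $\Theta$ never drops by two, and generic smoothness gives smoothness outside $L$. So for $m_1=m_2\ge2$ the bound $(n+1)(m_1-1)+1$ is attained by two smooth varieties meeting in a reduced line.

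\medskip

We now allow arbitrary singularities.

\begin{thm}\label{thm: curves}
Suppose that $\dim\supp\cT_2\le1$, as is the case when $\dim(X\cap Y)\le1$. Then
\[
\reg(IJ)\le m-1+\binom{n+m-2}{n-1}.
\]
\end{thm}

\begin{proof}
Write $\beta$ for the binomial coefficient. By Lemma \ref{lem: obstruction} we may assume that $\reg(IJ)=s+1$, where $s\ge m$ and $E_s\ne0$. Put $t=s-m+1$. We must show that $t+1\le\beta$.

By local duality, the graded dual of $E$ is $\ext^{n-1}_S(T,S(-n-1))$, where $T=\tor_2(S/I,S/J)$. This is the canonical module of the two-dimensional module $T$, so all of its associated primes have dimension two. Choose a nonzero functional $\lambda$ on $E_s$, regard it as an element of the graded dual, and let $Q$ be its annihilator. Then $S/Q$ is unmixed of dimension two, and $J\subseteq Q$. Let $f\in Q$ be a nonzero form of least degree $\alpha$. We have $1\le\alpha\le m_2\le m-1$. We will estimate $\dim_k(S/Q)_t$ from both sides.

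The functionals $g\lambda$ with $g\in S_t$ form a space of dimension $\dim_k(S/Q)_t$. They are defined on $E_{m-1}$ and vanish on $(fE)_{m-1}$. By Lemma \ref{lem: obstruction}, $(P/fP)_{m-1}$ maps onto $(E/fE)_{m-1}$. Also the Hilbert function of $S/P$ is nondecreasing, because $P$ is saturated. Therefore
\begin{align*}
\dim_k(S/Q)_t&\le\dim_kP_{m-1}-\dim_kP_{m-1-\alpha}\\
&\le\dim_kS_{m-1}-\dim_kS_{m-1-\alpha}\\
&=\sum_{i=0}^{\alpha-1}\binom{n+m-2-i}{n-1}\ \le\ \sum_{i=0}^{\alpha-1}(\beta-i).
\end{align*}

For the lower estimate, choose coordinates so that $S/Q$ is finite over $k[x_0,x_1]$. It is torsion-free over this ring, since it is unmixed. The same is then true of the image of $k[x_0,x_1,x_2]$ in $S/Q$. So $Q\cap k[x_0,x_1,x_2]$ is unmixed of height one, and hence is generated by a single form, of degree $\alpha'\ge\alpha$. The Hilbert function of a plane curve of degree $\alpha'$ gives
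\[
\dim_k(S/Q)_t\ \ge\ \sum_{i=0}^{\alpha'-1}\max\{t+1-i,0\}\ \ge\ \sum_{i=0}^{\alpha-1}(t+1-i).
\]
Comparing the two estimates, we get $t+1\le\beta$.
\end{proof}

Nonzero ideal sheaves are invertible in codimension one, so $\supp\cT_2$ always has codimension at least two. In $\PP^3$ we therefore need no hypothesis.

\begin{cor}
For any two nonzero proper homogeneous ideals of $k[x_0,\ldots,x_3]$, one has $\reg(IJ)\le m-1+\binom{m+1}{2}$, where $m=\reg(I)+\reg(J)$.
\end{cor}

Finally we show that the order of growth in Theorem \ref{thm: curves} is correct. The binomials below are modeled on those in the examples of \cite{chardin-dcruz} and \cite{cmt}. We arrange them so that they are independent in $I$ but link into one long chain in $IJ$.

\begin{thm}\label{thm: lower}
Let $n\ge3$, $a\ge1$ and $h\ge0$, and let $J=(y_1,\ldots,y_{n-1})$ be the ideal of $L$. There is a saturated ideal $I\subseteq J$ of regularity $m_1=a+h+1$ such that
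\[
\reg(IJ)\ \ge\ m_1+\frac a3\binom{n+h-2}{n-2}.
\]
For fixed $n$ and all large $m_1$, one can choose $a$ and $h$ so that the right side exceeds one ninth of the bound in Theorem \ref{thm: curves}.
\end{thm}

\begin{proof}
Assign weights in $\mathbb{Z}/3$ to the variables: $y_1$ has weight $1$, $y_2$ has weight $2$, and all others have weight $0$. Let $w_1,\ldots,w_r$ be the monomials in the $y_l$ of degree $h$ and of some fixed weight $\gamma$. We choose $\gamma$ so that $r\ge\frac13\binom{n+h-2}{n-2}$. Put $w_0=w_{r+1}=0$, and for $0\le i\le r$ define
\[
b_i=u^aw_i-v^aw_{i+1},\qquad
g_i=\begin{cases}y_1b_i& \text{if $i$ is even},\\ y_2b_i&\text{if $i$ is odd}.\end{cases}
\]
Let $I=(g_0,\ldots,g_r)+J^{h+2}$. The modules $S/I$ and $S/IJ$ are finite over $A=k[u,v]$, so their local cohomology and regularity can be computed over $A$.

The $A$-module $S/J^{h+2}$ is free on the monomials in the $y_l$ of degree at most $h+1$. No such monomial occurs in two different $g_i$. This is clear for indices of the same parity, and for indices of opposite parity the weights differ. So the $g_i$ are a basis of the $A$-module $I/J^{h+2}$. Thus $S/I$ has a minimal $A$-free resolution of length one, with generators in degrees at most $h+1$ and relations in degree $a+h+1$. It follows that $I$ is saturated and that $\reg(I)=a+h+1$.

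The $A$-module $S/IJ$ decomposes according to weight and degree in the $y_l$. Consider the summand of weight $\gamma$ and degree $h+2$. The only products $y_lg_i$ of weight $\gamma$ are the elements $y_1y_2b_i$, for $0\le i\le r$. Hence $S/IJ$ has a direct summand $M$ with the $r$ generators $y_1y_2w_i$ and these $r+1$ relations. The presentation matrix is bidiagonal, and its maximal minors generate $(u^a,v^a)^r$. So the minimal resolution of $M$ is
\[
0\to A(-h-2-(r+1)a)\to A(-h-2-a)^{r+1}\to A(-h-2)^r .
\]
Therefore $\reg(IJ)\ge\reg(M)+1=h+1+(r+1)a=m_1+ar$.

For the last assertion take $a=\lfloor m_1/(n-1)\rfloor$ and $h=m_1-a-1$. As $m_1$ grows, the lower bound is asymptotic to
\[
\frac13\Big(1-\frac1{n-1}\Big)^{n-2}\frac{m_1^{n-1}}{(n-1)!},
\]
and the bound of Theorem \ref{thm: curves} is asymptotic to $m_1^{n-1}/(n-1)!$. It remains to note that $(1-\frac1{n-1})^{n-2}>\frac13$.
\end{proof}

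\rmk Both conditions in the definition of a clean intersection are needed for a linear bound. In Theorem \ref{thm: lower} the scheme $X\cap Y=Y=L$ is smooth, and only the local complete intersection condition on $X$ fails. In the other direction, the complete intersections $I=(y_1^d,y_2^d)$ and $J=(y_1^d,\ u^{d-1}y_1-v^{d-1}y_2)$ in four variables both have regularity $2d-1$, while $\reg(IJ)=d^2+d-1$ for $d\ge3$ by \cite[\S4]{cmt}.

\rmk Our extremal examples all meet in a line. We have not determined the best bound for clean intersections of a prescribed dimension greater than one, or whether Theorem \ref{thm: main} holds for them in positive characteristic. The best constant in Theorem \ref{thm: curves} also remains open.

\end{document}
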